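\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}
\newcommand{\M}{\mathbb M}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\gr}{\mathrm{gr}}

\title[Quotients of weighted Leavitt path algebras]{Quotients and graded ideals of weighted Leavitt path algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $L$ be the Leavitt path algebra of a row-finite weighted graph over a field $K$, and assume that $L$ is not an ordinary Leavitt path algebra. Preusser showed that the ideal lattice of each countably generated unital algebra occurs as an interval in the ideal lattice of $L$. We prove that for each finitely generated unital algebra $B$, the algebra $B\otimes L(1,2)$ is the corner of a quotient of $L$ at a fixed vertex, and that Preusser's theorem also holds for the lattice of graded ideals. We characterise the graphs for which the ideal lattice of every such $B$ is the whole ideal lattice of a quotient of $L$. For finite graphs, finite generation cannot be weakened to countable generation here. Finally, we show that the Leavitt algebra $L(m,n)$ has a simple quotient of module type $(m,n)$, which answers a question of Ara.
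\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The ideals of an ordinary Leavitt path algebra form a distributive lattice and commute with one another \cite{Rangaswamy}, and its graded ideals can be read off from the graph \cite{AAM}. Weighted Leavitt path algebras behave differently. Hazrat and Preusser \cite{HP} showed that the simple and graded simple ones are ordinary Leavitt path algebras. Ideals generated by vertices are studied in \cite{DHN,HN}. Ara \cite{Ara} constructed two maximal ideals of the Leavitt algebra $L(m,n)$, and he raised the question whether some simple quotient of $L(m,n)$ has the same module type as $L(m,n)$.

The closest earlier work is Preusser's note \cite{Note}. Let $L=L_K(E,w)$, where $(E,w)$ is row-finite and fails Condition (LPA); equivalently, $L$ is not isomorphic to an ordinary Leavitt path algebra \cite{Preusser}. By \cite[Theorem~6]{Note}, every countably generated unital algebra $B$ admits a lattice isomorphism $\Id(B)\cong[Y,Z]\subseteq\Id(L)$ that respects products modulo $Y$. The theorem does not locate $Y$ and $Z$, and it does not concern graded ideals. In particular, it leaves open which lattices are ideal lattices of quotients of $L$.

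We show that there is a vertex $z$ such that, for every finitely generated unital algebra $B$, some ideal $Y$ satisfies
\begin{equation}\label{eq:main}
 z(L/Y)z\cong B\otimes L(1,2)\qquad\text{and}\qquad \Id(B)\cong[Y,\,Y+LzL].
\end{equation}
This implies the theorem of \cite{Note}. The proof works in the graded setting, so the lattice of graded ideals of $L$ also contains the ideal lattice of every countably generated algebra as an interval (Theorem~\ref{thm:main}). We then decide how far the endpoints can be moved.
\begin{itemize}
\item One can take $Z=L$ for all finitely generated unital $B$ if and only if $(E,w)$ satisfies an explicit Condition (U) (Theorem~\ref{thm:top}). If $E$ is finite, this means that $L$ maps onto every $B\otimes L(1,2)$. The ideal lattices of quotients of $L$ are then exactly the ideal lattices of finitely generated unital algebras.
\item There is no finite graph for which one can take $Z=L$ for all countably generated unital $B$. Nor is there one for which one can always take $Y=0$, or preserve products exactly (Propositions~\ref{prop:upper} and~\ref{prop:lower}).
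\item For $L(m,n)$ with $2\le m<n$, the factor $L(1,2)$ can be replaced by a central simple algebra of module type $(m,n)$ (Theorem~\ref{thm:type}). The case $B=K$ answers Ara's question positively.
\end{itemize}
We do not determine the infinite graphs for which $Z=L$ is possible for all countably generated unital $B$.

To prove \eqref{eq:main}, we start from a representation by partial isometries and twist it by invertible matrices. This plan and the matrix units attached to paths are taken from \cite[Section~5]{Note}. There the twists have finite support and produce an ideal of finite matrices. Ours are performed over $B\otimes L(1,2)$, at many vertices simultaneously, and they produce entire vertex corners.

Section 2 fixes notation. Section 3 provides generators of $B\otimes L(1,2)$. The representations are set up in Section 4 and twisted in Section 5. The main theorems are proved in Section 6, and their sharpness in Section 7. Section 8 treats $L(m,n)$. In Section 9 we count graded ideals and maximal ideals.

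\section{Preliminaries}
Algebras and tensor products are over a fixed field $K$, and ideals are two-sided. Generation of a unital algebra means generation as a unital algebra. An element is \emph{full} if it generates the algebra as an ideal. A \emph{central simple} algebra is a unital simple algebra with centre $K$. We write $\M^{\fin}_\Lambda(A)$ for the algebra of $\Lambda\times\Lambda$ matrices over $A$ with finitely many nonzero entries, and $E_{ij}$ for matrix units.

\subsection{Ideal lattices}
The lattice of ideals of $A$ is $\Id(A)$, and $[Y,Z]$ is the interval of ideals between $Y$ and $Z$. For graded ideals we write $\Id^{\gr}(A)$ and $[Y,Z]^{\gr}$. A lattice isomorphism $\Phi$ from $\Id(B)$ onto such an interval is \emph{multiplicative} if $\Phi(IJ)=\Phi(I)\Phi(J)+Y$ for all $I,J$. We use two standard facts.
\begin{enumerate}[(F1)]
\item If $A$ is central simple and $B$ is unital, then $I\mapsto I\otimes A$ is a multiplicative isomorphism $\Id(B)\to\Id(B\otimes A)$.
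\item If $z\in R$ is idempotent and $RzR$ has local units, then $I\mapsto RIR$ is a multiplicative isomorphism $\Id(zRz)\to[0,RzR]$ with inverse $J\mapsto zJz$. If $R$ is graded and $z$ is homogeneous, both maps preserve graded ideals.
\end{enumerate}
The local units in (F2) ensure that $J=(RzR)J(RzR)$ for every ideal $J\subseteq RzR$.

\subsection{Weighted graphs and critical vertices}
Throughout, $E=(E^0,E^1,s,r)$ is a row-finite directed graph with weights $w:E^1\to\{1,2,\dots\}$. Edges of weight $1$ are \emph{light}, and the others are \emph{heavy}. A vertex $v$ is \emph{regular} if it emits an edge, and then $w(v)$ is the largest weight of such an edge. The set of vertices reachable from $v$, including $v$, is $T(v)$. \emph{Condition (LPA)} consists of the following requirements.
\begin{enumerate}
\item[(LPA1)] Every vertex emits at most one heavy edge.
\item[(LPA2)] If $e$ is heavy, every vertex in $T(r(e))$ emits at most one edge.
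\item[(LPA3)] If $e,f$ are heavy and $T(r(e))\cap T(r(f))\ne\emptyset$, then $e=f$, $s(f)\in T(r(e))$ or $s(e)\in T(r(f))$.
\item[(LPA4)] If $e$ is heavy, every cycle based in $T(r(e))$ contains $e$.
\end{enumerate}
Call a path \emph{loaded} if its first edge is heavy. An edge is \emph{loaded} if it lies on a loaded path, and a vertex is \emph{loaded} if it receives a loaded edge. A vertex is \emph{critical} if it has at least one of the following properties.
\begin{enumerate}[(C1)]
\item It emits at least two heavy edges.
\item It is loaded and emits at least two edges.
\item It receives at least two loaded edges.
\end{enumerate}

\begin{lemma}\label{lem:critical}
Condition (LPA) holds if and only if there is no critical vertex.
\end{lemma}
\begin{proof}
Conditions (LPA1) and (LPA2) say that no vertex satisfies (C1) or (C2), so we assume both of them.

Suppose no vertex satisfies (C3). Of two loaded paths with the same range, one is then a terminal segment of the other. This gives (LPA3). If a loaded path $\gamma$ ends at the base of a cycle $c$, then $\gamma$ is a terminal segment of $\gamma c^n$, and hence of $c^n$ for large $n$. This gives (LPA4).

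Conversely, assume (LPA), and let $f,f'$ be loaded edges with range $v$. By (LPA3) they are the last edges of two paths that begin with the same heavy edge $e$. By (LPA2) one path is an initial segment of the other. If the paths differ, $v$ lies on a cycle. This cycle contains $e$ by (LPA4), and therefore both paths by (LPA2). In either case $f=f'$.
\end{proof}

\subsection{Weighted Leavitt path algebras}
The algebra $L=L_K(E,w)$ has generators $v\in E^0$ and $e_i,e_i^*$ ($e\in E^1$, $1\le i\le w(e)$). The vertices are orthogonal idempotents, $e_i=s(e)e_ir(e)$, $e_i^*=r(e)e_i^*s(e)$, and at every regular vertex $v$
\begin{equation}\label{eq:rel}
 \sum_{i=1}^{w(v)}e_i^*f_i=\delta_{ef}r(e)\quad(e,f\in s^{-1}(v)),\qquad
 \sum_{e\in s^{-1}(v)}e_ie_j^*=\delta_{ij}v\quad(i,j\le w(v)).
\end{equation}
Here $e_i=e_i^*=0$ for $i>w(e)$. There is a $K$-linear involution $*$ that fixes the vertices and exchanges $e_i$ and $e_i^*$. We need the following consequence of \cite[Theorem~1]{Preusser} and \cite[Theorems~3.4 and~4.3]{Rangaswamy}.
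\begin{enumerate}
\item[(F3)] If (LPA) holds, then $\Id(L)$ is distributive and ideal multiplication is commutative.
\end{enumerate}

Fix an abelian group $G$, written multiplicatively, and elements $\tau_1,\tau_2,\ldots\in G$. We grade $L$ by $\deg v=1$, $\deg e_i=\tau_i$ and $\deg e_i^*=\tau_i^{-1}$. If $G$ is free abelian on the $\tau_i$, this is the standard grading. If $G$ is trivial, every ideal is graded.

Consider the following conditions on a set $H\subseteq E^0$.
\begin{enumerate}[(H1)]
\item If $s(e)\in H$, then $r(e)\in H$.
\item If $v$ is regular and all edges of weight $w(v)$ emitted by $v$ end in $H$, then $v\in H$.
\item If $v$ emits a light edge and all light edges emitted by $v$ end in $H$, then $v\in H$.
\end{enumerate}
We call $H$ \emph{closed} if it satisfies (H1) and (H2), and \emph{strongly closed} if it satisfies all three. By \eqref{eq:rel}, the vertices lying in a given ideal form a closed set. Let $I(H)$ be the ideal generated by $H$. For closed $H$, let $E/H$ be obtained by deleting $H$ and all edges that end in $H$. A regular vertex outside $H$ stays regular and keeps its weight. Comparing presentations gives $L/I(H)\cong L_K(E/H,w)$; cf.\ \cite[Theorem~2.10]{HN}.

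\subsection{Leavitt algebras}
For $1\le m<n$, the unital algebra $L(m,n)$ is generated by the entries of an $m\times n$ matrix $X$ and an $n\times m$ matrix $X'$, subject to $XX'=I_m$ and $X'X=I_n$. A unital ring $R$ has \emph{module type} $(m,n)$ if, for distinct positive integers $a,b$,
\[
 R^a\cong R^b\iff a,b\ge m\ \text{ and }\ a\equiv b\pmod{n-m}.
\]
(This is written $(m,n-m)$ in \cite{Ara}.) The algebra $L(m,n)$ has module type $(m,n)$, and its finitely generated projective modules are free; see \cite{Leavitt} and \cite[Section~6]{Bergman}.

Put $S=L(1,2)$. It has generators $x_1,x_2,x_1^*,x_2^*$ with $x_i^*x_j=\delta_{ij}$ and $x_1x_1^*+x_2x_2^*=1$, and it is central simple \cite{AAM,AC}. By the preceding paragraph, all nonzero idempotent matrices over $S$ are equivalent. In particular $S\cong\M_n(S)$ for all $n$, and any two idempotents of $S$ other than $0$ and $1$ are conjugate.

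A \emph{monomial} is an element $\mu\nu^*$, where $\mu,\nu$ are possibly empty words in $x_1,x_2$. A product of monomials is a monomial or zero, and the idempotents $\mu\mu^*$ commute. A \emph{Cuntz family} of size $n$ is an indexing of the monomials
$x_1,\,x_2x_1,\dots,x_2^{n-2}x_1,\,x_2^{n-1}$. For $n=1$ it consists of $1$. Its members $\sigma_i$ satisfy $\sigma_i^*\sigma_j=\delta_{ij}$ and $\sum_i\sigma_i\sigma_i^*=1$.

\section{Some results on generators of $B\otimes L(1,2)$}
Let $B$ be a nonzero finitely generated unital algebra, and put $D=B\otimes S\supseteq S$. If $\alpha_{ij}$ are $n\times n$ matrix units in $S$ with $\sum\alpha_{ii}=1$, then $\alpha_{11}S\alpha_{11}\cong S$. Hence there is an isomorphism $D\cong\M_n(D)$ that sends $\alpha_{ij}$ to $E_{ij}$. The first lemma is a variant of a familiar way of generating matrix algebras by two elements; cf.\ \cite{BergmanEmb} and \cite[Lemma~1]{Note}.

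\begin{lemma}\label{lem:pair}
There are a nilpotent $a\in D$ and a unit $y\in D$ such that $a^2$ is full and $D$ is generated by $a$ and $a'=y^{-1}ay$.
\end{lemma}
\begin{proof}
Let $b_1,\dots,b_{n-2}$ generate $D$, where $n\ge3$. In $\M_n(D)\cong D$ put
\[
 a=\sum_{i<n}E_{i,i+1},\qquad a'=\sum_{i<n}E_{i+1,i}+\sum_{i=1}^{n-2}b_iE_{i+2,1}.
\]
The matrix $a$ is nilpotent, and $a^2$ has an entry $1$. We have $(a')^{n-1}=E_{n1}$ and $a^{n-i}E_{n1}a^{j-1}=E_{ij}$, so $a$ and $a'$ generate $\M_n(D)$. Let $g$ be the matrix whose $i$-th column is the first column of $(a')^{i-1}$. It is lower unitriangular, and $a'g=ga^T$. Finally, $a^T$ is conjugate to $a$ by a permutation matrix.
\end{proof}

We keep $a,a',y$ for the rest of the section. We also use the following observation.
\begin{enumerate}
\item[(F4)] If a column $\xi$ and a row $\eta$ over $D$ satisfy $\xi_1=1$ and $\eta\xi=1$, then there is an invertible matrix $W$ with first column $\xi$ such that $W^{-1}$ has first row $\eta$. In particular $\xi\eta=WE_{11}W^{-1}$.
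\end{enumerate}
Indeed, take $W=W_1W_2^{-1}$, where $W_1$ is lower unitriangular with first column $\xi$ and $W_2$ is upper unitriangular with first row $\eta W_1$.

\begin{lemma}\label{lem:units}
Let $\alpha_{ij}$ $(1\le i,j\le2)$ be nonzero matrix units in $S$, and let $p\in S\setminus\{0,1\}$ be idempotent. There is a unit $g\in D$ such that, with $q=gpg^{-1}$, the algebra $D$ is generated by
\[
 \alpha_{11},\quad\alpha_{22},\quad q,\quad\alpha_{12}q\alpha_{21},\quad\alpha_{21}q\alpha_{12}.
\]
\end{lemma}
\begin{proof}
Put $n=2$ if $\alpha_{11}+\alpha_{22}=1$, and $n=3$ otherwise. The $\alpha_{ij}$ extend to $n\times n$ matrix units in $S$ with diagonal sum $1$. We may therefore work in $\M_n(D)$, with $\alpha_{ij}=E_{ij}$. Put $q=\xi\eta$, where
\[
 \begin{aligned}
 \xi&=(1,\ y^{-1}a)^T,&\eta&=(1-a,\ y)&&\text{if }n=2,\\
 \xi&=(1,\ y^{-1}a,\ 1)^T,&\eta&=(-a,\ y,\ 1)&&\text{if }n=3.
 \end{aligned}
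\]
By (F4), $q$ is conjugate to $E_{11}$ and hence to $p$.

Let $A$ be the unital subalgebra generated by the five elements. It contains every $E_{ii}$ and every $q_{ij}E_{ij}$, as well as $q_{22}E_{11}$ and $q_{11}E_{22}$. Since $q_{11}\in\{1-a,-a\}$ and $q_{22}=a'$, it contains $DE_{11}$ and $DE_{22}$. The entry $q_{12}=y$ is full, and so is $q_{21}\in\{y^{-1}a(1-a),\,-y^{-1}a^2\}$. Hence $A$ contains $DE_{12}$ and $DE_{21}$. If $n=3$, then $q_{13}=1$ and $q_{32}=y$ give $E_{13},E_{32}\in A$. Thus $A=\M_n(D)$.
\end{proof}

\begin{lemma}\label{lem:mix}
Let $\sigma$ be a member of a Cuntz family. There is $W\in\mathrm{GL}_2(D)$ such that the first column $\xi$ of $W$ and the first row $\eta$ of $W^{-1}$ have the following properties: $\sigma\sigma^*$, $\sigma\xi_1\eta_1\sigma^*$ and $\xi_2\eta_2$ generate $D$, and $\xi_1\eta_2$ and $\xi_2\eta_1$ are full.
\end{lemma}
\begin{proof}
We apply (F4). If $\sigma=1$, take $\xi=(1,y^{-1}a)^T$ and $\eta=(1-a,y)$. Otherwise $\sigma\sigma^*\ne0,1$, so some isomorphism $D\cong\M_2(D)$ sends $\sigma\sigma^*$ to $E_{11}$. Let $h\in D$ correspond to $\left(\begin{smallmatrix}a&1\\1&a'\end{smallmatrix}\right)$, and take $\xi=(1,h)^T$ and $\eta=(1-h,1)$. Then $\sigma\sigma^*$ and $\xi_2\eta_2=h$ generate $D$, and $\xi_1\eta_2=1$. The matrix corresponding to $\xi_2\eta_1=h-h^2$ has the invertible entry $-1+a-a^2$.
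\end{proof}

\section{Representations of $L_K(E,w)$ in $\M^{\fin}_{E^0}(D[G])$}
\subsection{Admissible families}
For each regular vertex $u$, let $U^u$ be a matrix over $D$ with rows indexed by $1,\dots,w(u)$ and columns indexed by $s^{-1}(u)$. The family $(U^u)$ is \emph{admissible} if every $U^u$ has a two-sided inverse $V^u$, and $U^u_{ie}=V^u_{ei}=0$ for $i>w(e)$. By \eqref{eq:rel}, such a family defines a graded homomorphism $\rho:L\to\M^{\fin}_{E^0}(D[G])$ with
\[
 \rho(v)=E_{vv},\qquad \rho(e_i)=U^{s(e)}_{ie}\tau_iE_{s(e),r(e)},\qquad
 \rho(e_i^*)=V^{s(e)}_{ei}\tau_i^{-1}E_{r(e),s(e)}.
\]
Here the group ring $D[G]$ has its natural grading and matrices are graded entrywise. We also write $v$ for $E_{vv}$.

\subsection{The initial representation}
Let $N_0$ be the smallest closed set containing all critical vertices. Call $u$ \emph{thin} if it satisfies (C1), or if $u\notin N_0$ and $u$ emits both a heavy and a light edge. At each regular vertex $u$ fix an edge $d=d(u)\in s^{-1}(u)$ of weight $w(u)$.

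If $u$ is not thin, choose Cuntz families $(\sigma_e)_{e\in s^{-1}(u)}$ and $(\theta_i)_{1\le i\le w(u)}$. If $u$ is thin, put $\sigma_d=\theta_1=0$ and choose Cuntz families $(\sigma_e)_{e\ne d}$ and $(\theta_i)_{2\le i\le w(u)}$. Define
\[
 U^u_{1e}=\sigma_e\quad(e\ne d),\qquad U^u_{1d}=\sigma_d\theta_1^*,\qquad U^u_{id}=\theta_i^*\quad(i\ge2),
\]
with all other entries zero, and let $V^u$ be the $*$-transpose of $U^u$. The off-diagonal entries of $U^uV^u$ and $V^uU^u$ vanish because members of a Cuntz family are orthogonal. Each diagonal entry equals one of $\sum_e\sigma_e\sigma_e^*$, $\theta_i^*\theta_i$ $(i\ge2)$, $\sigma_e^*\sigma_e$ $(e\ne d)$ and $\sum_i\theta_i\theta_i^*$, and so equals $1$. Hence the family is admissible. Its representation $\rho_0$ takes values in $\M^{\fin}_{E^0}(S[G])$. Note that $U^u=(1)$ if $u$ emits just one edge and that edge is light.

\subsection{Path matrix units}
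For each loaded vertex $v$, choose a shortest loaded path ending at $v$ and let $\pi(v)$ be its last edge. For a loaded edge $f$ define a path $\gamma(f)$ by
\[
 \gamma(f)=f\ \text{ if $f$ is heavy},\qquad \gamma(f)=\gamma(\pi(s(f)))\,f\ \text{ if $f$ is light}.
\]
The recursion terminates because we chose shortest paths. Thus $\gamma(f)=ek^{(1)}\cdots k^{(n)}$, where $n\ge0$, $e$ is heavy and the $k^{(j)}$ are light. Every edge of $\gamma(f)$, except possibly the last, is of the form $\pi(v)$.

Call $f$ \emph{plain} if $s(e)$ does not satisfy (C1) and each $s(k^{(j)})$ emits only one edge. In that case put $h=r(e)k^{(1)}_1\cdots k^{(n)}_1$ and
\begin{equation}\label{eq:A}
 A^f_{ij}=h^*(e_i^*e_1)(e_1^*e_j)h\in L\qquad(1\le i,j\le2).
\end{equation}
Suppose that $f$ is plain and $z=r(f)$ is critical. Applying (H2) backwards along $\gamma(f)$ gives $s(e)\in N_0$. So $s(e)$ is not thin, and $e=d(s(e))$. Using the families chosen at $s(e)$, put $\kappa_1=\theta_1$ and $\kappa_2=\theta_2\sigma_e$. Then $\kappa_i^*\kappa_j=\delta_{ij}$, and the coefficient of $\rho_0(e_i^*e_1)$ in $S$ is $\kappa_i\theta_1^*$. Consequently
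\begin{equation}\label{eq:alpha}
 \rho_0(A^f_{ij})=\alpha^f_{ij}\,\tau_i^{-1}\tau_j\,z,\qquad\text{where }\alpha^f_{ij}=\kappa_i\kappa_j^*.
\end{equation}
The $\alpha^f_{ij}$ are nonzero matrix units in $S$. In particular $\alpha^f_{11}\ne0,1$.

\section{Representations arising from critical vertices}
Let $C$ be the set of vertices $z$ of the following three types.
\begin{enumerate}[I.]
\item $z$ satisfies (C1).
\item $z$ satisfies (C2) but not (C1), and $\pi(z)$ is plain.
\item $z$ satisfies (C3) but neither (C1) nor (C2), and all loaded edges ending at $z$ are plain.
\end{enumerate}
Every critical vertex $v$ is reachable from $C$. Indeed, if $v\notin C$, then $v$ receives a loaded edge $f$ that is not plain. Either $\gamma(f)$ starts at a vertex of type I, or the first vertex $s(k^{(j)})$ emitting at least two edges is of type I or II.

Let $R_0\subseteq\M^{\fin}_{E^0}(S[G])$ be the subalgebra generated by $\rho_0(L)$, the sets $Sz$ for $z\in C$, and the elements $(\tau_1\tau_2^{-1})^{\pm1}z$ for $z$ of type I. It is graded and does not depend on $B$.

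\begin{proposition}\label{prop:rep}
Let $B$ be a nonzero finitely generated unital algebra. There is a graded homomorphism $\rho:L\to\M^{\fin}_{E^0}(D[G])$ with $\rho(v)=v$ for all $v\in E^0$, such that the following hold for $R=\rho(L)$.
\begin{enumerate}[(a)]
\item For $z\in C$, the ideal $R_0zR_0$ has local units, and $zR_0z=S[G_z]z$ for a subgroup $G_z\le G$.
\item $R_0\subseteq R\subseteq B\otimes R_0$, and $RzR=B\otimes R_0zR_0$ for $z\in C$.
\item The vertices lying in $\sum_{z\in C}RzR$ form a strongly closed set that contains all critical vertices.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Both $R_0$ and $R_0zR_0$ are spanned by elements $x=\mu\tau E_{uv}$, with $\mu$ a monomial and $\tau\in G$. Both are invariant under the involution $x\mapsto x^*=\mu^*\tau^{-1}E_{vu}$. For these elements $xx^*x=x$, and all the idempotents $xx^*$ and $x^*x$ commute. Finite joins of those lying in $R_0zR_0$ are therefore local units for $R_0zR_0$.

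The component of $zR_0z$ of degree $\tau$ has the form $J_\tau\tau z$, where $J_\tau$ is an ideal of $S$. So $J_\tau$ is $0$ or $S$. The set $G_z=\{\tau\mid J_\tau=S\}$ contains $1$ and is closed under products. The involution shows that it is closed under inverses.

\medskip\noindent\emph{Construction of $\rho$.}
We modify the initial family once for each $z\in C$.

\smallskip\noindent\textbf{Type I.}
Choose a heavy edge $e\ne d(z)$ emitted by $z$. Put $\sigma=\sigma_e$, and take $W,\xi,\eta$ from Lemma~\ref{lem:mix}. Let $\widetilde W$ be the $w(z)\times w(z)$ identity matrix with its upper left $2\times2$ block replaced by
\[
 \begin{pmatrix}1-\sigma\sigma^*+\sigma W_{11}\sigma^*&\sigma W_{12}\\ W_{21}\sigma^*&W_{22}\end{pmatrix}.
\]
The same formula applied to $W^{-1}$ gives the inverse of $\widetilde W$. Replace $U^z,V^z$ by $\widetilde WU^z,V^z\widetilde W^{-1}$. For $f\ne e,d(z)$, column $f$ of $U^z$ and row $f$ of $V^z$ do not change, since $\sigma^*\sigma_f=\sigma_f^*\sigma=0$. Column $e$ becomes $(\sigma\xi_1,\xi_2,0,\dots,0)^T$, and row $e$ becomes $(\eta_1\sigma^*,\eta_2,0,\dots,0)$. As $w(e)\ge2$ and $d(z)$ has maximal weight, the required zero entries are preserved.

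\smallskip\noindent\textbf{Type II.}
Choose an edge $k\ne d(z)$ emitted by $z$. Since $z$ is not thin, $p=\sigma_k\sigma_k^*$ differs from $0$ and $1$. Let $g_z$ be the unit given by Lemma~\ref{lem:units} for $\alpha^{\pi(z)}_{ij}$ and $p$. Replace $U^z,V^z$ by $g_zU^z,V^zg_z^{-1}$.

\smallskip\noindent\textbf{Type III.}
Choose a loaded edge $f_z\ne\pi(z)$ ending at $z$. Let $g_z$ be the unit given by Lemma~\ref{lem:units} for $\alpha^{\pi(z)}_{ij}$ and $p=\alpha^{f_z}_{11}$. Multiply column $f_z$ of $U^{s(f_z)}$ on the right by $g_z^{-1}$, and row $f_z$ of $V^{s(f_z)}$ on the left by $g_z$.

\smallskip
Each $U^u$ is multiplied at most once from the left, and each of its columns at most once from the right. So the modifications commute, and together they give an admissible family. Let $\rho$ be its representation.

\medskip\noindent\emph{The corners.}
We claim that $Dz\subseteq R$ for every $z\in C$, and that $(\tau_1\tau_2^{-1})^{\pm1}z\in R$ if $z$ has type I. Observe first that modifications of type III cancel in all products $e_ie_j^*$.

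Let $z$ have type I, with $e$ as above. Since $z$ is thin,
\[
 \rho\Bigl(z-\sum_{f\in s^{-1}(z)\setminus\{e,d(z)\}}f_1f_1^*\Bigr)=\sigma\sigma^*z,\qquad
 \rho(e_1e_1^*)=\sigma\xi_1\eta_1\sigma^*z,\qquad\rho(e_2e_2^*)=\xi_2\eta_2z.
\]
Hence $Dz\subseteq R$ by Lemma~\ref{lem:mix}. Moreover,
\[
 \rho(e_1e_2^*)=\sigma\xi_1\eta_2\,\tau_1\tau_2^{-1}z,\qquad
 \rho(e_2e_1^*)=\xi_2\eta_1\sigma^*\,\tau_2\tau_1^{-1}z.
\]
Both coefficients are full in $D$, so $(\tau_1\tau_2^{-1})^{\pm1}z\in R$.

Let $z$ have type II or III, and let $f$ be a plain edge ending at $z$. No modification of type I affects an edge of $\gamma(f)$. One of type II can affect only its first edge, and then it cancels inside each bracket of \eqref{eq:A}. One of type III can affect only its last edge, because no $f_{z'}$ is of the form $\pi(v)$. Thus
\[
 \rho(A^{\pi(z)}_{ij})=\alpha^{\pi(z)}_{ij}\tau_i^{-1}\tau_jz.
\]
Put $q=g_zpg_z^{-1}$. Then $qz=\rho(k_1k_1^*)$ in type II, and $qz=\rho(A^{f_z}_{11})$ in type III. In each of the five elements listed in Lemma~\ref{lem:units} the factors from $G$ cancel. Hence $Dz\subseteq R$, and the claim is proved.

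\medskip
(b) A modification of type II or III multiplies images of generators by $g_z^{\pm1}z$. A modification of type I replaces them by combinations of such images with coefficients $(\widetilde W^{\pm1})_{ij}\tau_i\tau_j^{-1}z$, which vanish unless $i=j$ or $\{i,j\}=\{1,2\}$. The inverse modifications have the same form. All these coefficients lie in $B\otimes R_0$ by the definition of $R_0$, and in $R$ by the claim. Hence $R\subseteq B\otimes R_0$ and $\rho_0(L)\subseteq R$. Together with the claim, the latter gives $R_0\subseteq R$. Finally,
\[
 B\otimes R_0zR_0=R_0(Bz)R_0\subseteq RzR\subseteq B\otimes R_0zR_0.
\]

(c) Let $N$ be the set in question. It is closed and contains $C$. So it contains all critical vertices, and hence $N_0$. Suppose that $u\notin N_0$ emits a light edge and that all its light edges end in $N$. If $u$ emits no heavy edge, then $u\in N$ by (H2). Otherwise $u$ is thin, $d=d(u)$ is its only heavy edge, and $\rho(d_1)=0$. Then $u=\sum_{f\ne d}\rho(f_1)\,r(f)\,\rho(f_1^*)$ in $R$, and again $u\in N$.
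\end{proof}

\section{The main theorems}
\begin{theorem}\label{thm:main}
Let $(E,w)$ be a row-finite weighted graph, and let $L=L_K(E,w)$ carry any of the gradings of \S2.3. The following are equivalent.
\begin{enumerate}[(T1)]
\item Condition (LPA) fails.
\item $\Id^{\gr}(L)$ is not distributive.
\item Multiplication of graded ideals of $L$ is not commutative.
\item There are a vertex $z$ and a subgroup $G_z\le G$ with the following property. For every finitely generated unital algebra $B$ there are a graded ideal $Y$, a graded isomorphism
\[
 z(L/Y)z\cong\bigl(B\otimes L(1,2)\bigr)[G_z],
\]
and a multiplicative isomorphism $\Id(B)\to[Y,\,Y+LzL]^{\gr}$.
\item For every countably generated algebra $B$, unital or not, there are graded ideals $Y\subseteq Z$ and a multiplicative isomorphism $\Id(B)\to[Y,Z]^{\gr}$.
\end{enumerate}
\end{theorem}
For trivial $G$, statement (T4) is \eqref{eq:main}.
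\begin{proof}
(T1)$\Rightarrow$(T4). By Lemma~\ref{lem:critical} there is a critical vertex, so we can fix $z\in C$. We may assume $B\ne0$. Let $Y$ be the kernel of the map $\rho$ in Proposition~\ref{prop:rep}. By parts (a) and (b), $RzR$ has local units and $zRz\cong D[G_z]$. The elements of $G_z$ are central homogeneous units. By (F1), the graded ideals of $D[G_z]$ are therefore the ideals $(I\otimes S)[G_z]$ with $I\in\Id(B)$. Now apply (F2) and take preimages under $\rho$. Each step respects products, the last one modulo $Y$.

(T4)$\Rightarrow$(T5). Let $B^+$ be the unitisation of $B$. By \cite[Lemma~1]{Note} (see also \cite{AAJZ}), some finitely generated unital algebra $A$ of row- and column-finite matrices over $B^+$ contains $\M^{\fin}_{\mathbb N}(B^+)$. Multiplying by matrix units shows that $I\mapsto\M^{\fin}_{\mathbb N}(I)$ is a multiplicative isomorphism from $\Id(B)$ onto the interval $[0,\M^{\fin}_{\mathbb N}(B)]$ of $\Id(A)$. Apply (T4) to $A$ and restrict.

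(T5)$\Rightarrow$(T2), (T3). Following \cite{Note}, use the algebra $B$ of strictly upper triangular $3\times3$ matrices. Every subspace containing $KE_{13}$ is an ideal, so $\Id(B)$ is not distributive. The ideals generated by $E_{12}$ and $E_{23}$ do not commute.

Each of (T2) and (T3) implies (T1) by (F3).
\end{proof}

We now ask when the upper endpoint can be $L$ itself. We say that $(E,w)$ satisfies \emph{Condition (U)} if there is a closed set $H\ne E^0$ such that no proper strongly closed set of vertices of $E/H$ contains all critical vertices of $E/H$. Here ``strongly closed'' and ``critical'' both refer to $(E/H,w)$.

The next lemma provides the obstruction. Reading loaded edges backwards, as we do in its proof, is an idea from \cite{Preusser}.

\begin{lemma}\label{lem:escape}
Let $N$ be a strongly closed set containing all critical vertices. For every $u\in E^0\setminus N$ and $x\in I(N)$ there is $\beta\in uL$ such that $x\beta=0$ and $\beta^*\beta$ is a vertex.
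\end{lemma}
\begin{proof}
Vertices outside $N$ are not critical. So a loaded edge $e$ with $s(e)\notin N$ is the only edge of maximal weight emitted by $s(e)$, and $r(e)\notin N$ by (H2). Define \emph{steps} of two kinds:
\begin{enumerate}[(i)]
\item $f_1$ is a step from $s(f)$ to $r(f)$ if $f$ is not loaded and $r(f)\notin N$;
\item $e_j^*$ is a step from $r(e)$ to $s(e)$ if $e$ is loaded, $r(e)\notin N$, and $e$ is the only edge of weight at least $j$ emitted by $s(e)$.
\end{enumerate}
By (H1), both ends of a step lie outside $N$. A \emph{route} is a vertex outside $N$ or a product of consecutive steps. By \eqref{eq:rel}, a route $\beta$ ending at $v$ satisfies $\beta^*\beta=v$.

\smallskip\noindent\emph{Claim.} If $y$ is a generator of $L$, then every route can be prolonged to a route $\beta$ such that $y\beta$ is zero or a route.

Let the route start at $v$. Only two cases need attention.

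Suppose $y=e_i$ with $r(e)=v$. If $e$ is not loaded, $y$ is a step. If $e$ is loaded, it is the only loaded edge ending at $v$, and every edge emitted by $v$ is loaded. So all steps starting at $v$ have the form $e_j^*$, and $e_{w(e)}^*$ is one of them. We may thus assume $\beta=e_j^*\beta'$. Then $y\beta=\delta_{ij}\beta'$ by \eqref{eq:rel}.

Suppose $y=e_i^*$ with $s(e)=v$, and $y$ is not a step. As $v$ is not critical, it follows that $i=1$, that $v$ is not loaded, and that $v$ emits a light edge. All steps starting at $v$ then have the form $f_1$ with $f$ light, and one exists by (H3). We may thus assume $\beta=f_1\beta'$. Then $y\beta=\delta_{ef}\beta'$ by \eqref{eq:rel}. This proves the claim.

\smallskip
Let $J$ be the set of $x\in L$ such that every route can be prolonged to a route $\beta$ with $x\beta=0$. Prolonging twice shows that $J$ is closed under addition, so it is a left ideal. By the claim it is also a right ideal. It contains $N$, and hence $I(N)$. Now prolong the route $u$.
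\end{proof}

\begin{theorem}\label{thm:top}
Let $(E,w)$ be a row-finite weighted graph and $L=L_K(E,w)$. The following are equivalent.
\begin{enumerate}[(U1)]
\item Condition (U) holds.
\item There is a nonempty set $\Lambda\subseteq E^0$ such that $L$ maps onto $\M^{\fin}_\Lambda(B\otimes L(1,2))$ for every finitely generated unital algebra $B$.
\item For every finitely generated unital algebra $B$ there are an ideal $Y$ and a multiplicative isomorphism $\Id(B)\to\Id(L/Y)$.
\item $\Id(L/Y)\cong\Id\bigl(K[t_1,t_2]/(t_1,t_2)^2\bigr)$ as lattices for some ideal $Y$.
\end{enumerate}
If $E$ is finite and these conditions hold, then $L$ maps onto $B\otimes L(1,2)$ for every finitely generated unital $B$.
\end{theorem}
\begin{proof}
(U1)$\Rightarrow$(U2). Replace $E$ by $E/H$, let $G$ be trivial, and assume $B\ne0$. By Proposition~\ref{prop:rep}(c), the ideal $\sum_{z\in C}RzR$ contains every vertex. In particular $C\ne\emptyset$. By part (b),
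\[
 R=B\otimes R_0\qquad\text{and}\qquad R_0=\sum_{z\in C}R_0zR_0.
\]
By part (a) and (F2), each summand is a minimal ideal of $R_0$. Fix $z\in C$. Then $R_1=R_0zR_0$ has a complementary ideal, so it is a quotient of $R_0$, and $L$ maps onto $B\otimes R_1$.

Let $p_v$ $(v\in\Lambda)$ be the nonzero images of the vertices in $R_1$. They are orthogonal idempotents, and $R_1=\bigoplus_{u,v}p_uR_1p_v$. Since $z$ is full in $R_1$, each $p_v$ is equivalent to a nonzero idempotent matrix over $zR_1z\cong S$, and hence to $z$. Therefore $R_1\cong\M^{\fin}_\Lambda(S)$. If $E$ is finite, this algebra is isomorphic to $S$, which gives the last assertion.

(U2)$\Rightarrow$(U3) follows from (F1) and (F2), and (U3)$\Rightarrow$(U4) is clear.

(U4)$\Rightarrow$(U1). The set $H=Y\cap E^0$ is closed and proper. Replace $E$ by $E/H$, so that $Y$ contains no vertex. The algebra $L/Y$ has a largest proper ideal $M$. It also has ideals $I_1,I_2,I_3$ with $I_i+I_j=M$ and $I_i\cap I_j=0$ for $i\ne j$. Thus $I_1M=I_1I_2+I_1I_3=0$, and likewise $I_2M=0$. So $M^2=0$, and every nonzero idempotent of $L/Y$ is full.

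Since $\Id(L)$ is not distributive, there is a critical vertex by (F3) and Lemma~\ref{lem:critical}. Let $N$ be a strongly closed set containing all critical vertices. Then $N\ne\emptyset$, so $L=Y+I(N)$. Suppose that $u\in E^0\setminus N$. Write $u=y+x$ with $y\in Y$ and $x\in I(N)$, and take $\beta$ from Lemma~\ref{lem:escape}. The vertex $\beta^*\beta=\beta^*u\beta=\beta^*y\beta$ lies in $Y$, a contradiction. Hence $N=E^0$.
\end{proof}

\begin{remark}
A strongly connected graph that fails (LPA) satisfies (U), with $H=\emptyset$. In general (U) is stronger than the failure of (LPA). Let $z$ carry two loops of weight $2$, and let a second vertex emit a light loop and a light edge to $z$. The proper closed sets are $\emptyset$ and $\{z\}$. The set $\{z\}$ of critical vertices is strongly closed, and $E/\{z\}$ has no critical vertex. So both (LPA) and (U) fail.
\end{remark}

\section{Sharpness}
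The first proposition shows that, for finite graphs, (U3) never extends to countably generated algebras.

\begin{proposition}\label{prop:upper}
Let $B=\left(\begin{smallmatrix}K&V\\0&K\end{smallmatrix}\right)$, where $\dim_KV=\aleph_0$. Then $\Id(B)$ is not isomorphic to the ideal lattice of any finitely generated unital algebra. In particular, if $E$ is finite, it is not the ideal lattice of a quotient of $L_K(E,w)$.
\end{proposition}
\begin{proof}
Let $A$ be a unital algebra with finitely many generators $a_k$. Let $P,Q$ be ideals with finitely many generators $p_i$ and $q_j$, respectively, such that $1=p+q$ for some $p\in P$ and $q\in Q$. Let $J$ be the ideal generated by the elements $pa_k-a_kp$, $qp_i$ and $pq_j$. Then $J\subseteq P\cap Q$. Modulo $J$, the elements $p$ and $q$ are central, and so $qP=pQ=0$. Hence every $x\in P\cap Q$ satisfies $x=px+qx\in J$. Thus $P\cap Q$ is finitely generated.

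The finitely generated ideals are the compact elements of the ideal lattice, so this property is preserved by lattice isomorphisms. It fails in $B$. The ideals generated by $E_{11}$ and $E_{22}$ have sum $B$ and intersection $V$, and every subspace of $V$ is an ideal.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $E$ be finite, and let $Y$ be an ideal of $L=L_K(E,w)$ with $Y^2=Y$. Then $L/Y$ is semiprime. Consequently, if $B$ has a nonzero ideal of square zero and $\Phi:\Id(B)\to[Y,Z]$ is a multiplicative isomorphism onto an arbitrary interval of $\Id(L)$, then $Y\ne0$ and $\Phi(0)\Phi(0)\ne\Phi(0)$.
\end{proposition}
\begin{proof}
By \cite[Theorem~14 and its proof]{Vmonoid}, $L$ is left and right hereditary, and its monoid of finitely generated projective modules is generated by the classes of the vertices and of certain idempotent matrices that equal their own $*$-transposes. Every projective module over a hereditary ring is a direct sum of finitely generated ones \cite{Albrecht}. Recall that the trace ideal of a module is the sum of the images of its homomorphisms to $L$. For the module defined by an idempotent matrix, it is generated by the entries of that matrix. So the trace ideal of every projective left or right $L$-module is $*$-invariant.

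Let $Y^2=Y$. Every left or right linear map $Y\to L$ has its image in $Y$. Hence $Y$ is its own trace ideal, and $Y^*=Y$. Let $J\supseteq Y$ be an ideal with $J^2\subseteq Y$. Let $P$ and $Q$ be its trace ideals as a left and as a right module. For left linear $f:J\to L$ we have $Jf(J)=f(J^2)\subseteq Y$, so $JP\subseteq Y$. For right linear $g:J\to L$ we then have $g(J)P=g(JP)\subseteq Y$, so $QP\subseteq Y$. Applying $*$ gives $PQ\subseteq Y$. Since $J$ is projective on both sides, $J=PJQ\subseteq Y$. Thus $L/Y$ is semiprime.

For the last assertion, let $I\ne0$ and $I^2=0$ in $B$. Then $\Phi(I)\ne Y$ and $\Phi(I)^2\subseteq Y$. So $Y=\Phi(0)$ is not idempotent.
\end{proof}

\section{Quotients of $L(m,n)$ and the module type}
The definition of module type gives the following.
\begin{enumerate}
\item[(F5)] If $R$ has module type $(km-j,kn-j)$ with $0\le j<k$, then $\M_k(R)$ has module type $(m,n)$.
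\end{enumerate}
Let $R(m,n)$ be the unital algebra obtained from $L(m,n)$ by freely adjoining two elements $y,z$. It contains $L(m,n)$ as a retract, so it has module type $(m,n)$. It is graded by the free monoid on $y,z$, and the component of a word of length $\ell$ is $L(m,n)^{\otimes(\ell+1)}$. Hence it is torsion-free as a left $K[y]$-module. Its centre is $K$. Indeed, let $c$ commute with $y$ and $z$. For each word $\omega$ in the support of $c$, the word $y\omega$ ends in $y$ and $z\omega$ ends in $z$, so $\omega$ is empty. Then $yc=cy$ reads $1\otimes c=c\otimes1$, so $c\in K$.

\begin{lemma}\label{lem:half}
If $2\le m<n$, then $L(m,n)$ maps onto $\M_2(R(2m-1,2n-1))$.
\end{lemma}
\begin{proof}
Let $X,X',y,z$ be the generators of $R=R(2m-1,2n-1)$. Consider the column of length $2m\ge4$ and the row of length $2n\ge6$ given by
\[
 c=(1,z,y,1+zy,0,\dots,0)^T,\qquad d=(1,1,d_3,d_4,d_5,d_6,0,\dots,0),
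\]
where $d_3,\dots,d_6\in R$ will be chosen below. Let $P$ be the identity matrix with its first column replaced by $c$, and $Q$ the identity matrix with its first row replaced by $d$. Put $\widehat X=\diag(0,X)$. The $2m\times2n$ matrix
\[
 U=P\diag(1,X)\,Q=\widehat X+cd
\]
is invertible. Cutting it into $2\times2$ blocks $U^{ab}$ defines a homomorphism $L(m,n)\to\M_2(R)$. We have
\[
 U^{12}+U^{23}=\widehat X^{12}+\widehat X^{23}+
 \begin{pmatrix}1&y\\z&1+zy\end{pmatrix}\begin{pmatrix}d_3&d_4\\d_5&d_6\end{pmatrix}.
\]
The first factor of the last term is invertible. So we can choose the $d_i$ such that $U^{12}+U^{23}=E_{11}$. The image then contains $E_{11}$, $E_{22}$ and
\[
 E_{11}U^{11}E_{22}=E_{12},\qquad E_{22}U^{21}E_{11}-E_{22}U^{11}E_{11}U^{21}E_{11}=E_{21}.
\]
It therefore equals $\M_2(R')$, where $R'$ is generated by the entries of $U$ and $U^{-1}$. The first column and row of $U$ are $c$ and $d$. So $R'$ contains $y$, $z$ and the entries of $P^{\pm1}$ and $Q^{\pm1}$, and hence those of $X$ and $X'$. Thus $R'=R$.
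\end{proof}

The next lemma makes prescribed elements full by means of a small scalar block. It is modelled on the use of point evaluations in the construction of simple inductive limits of $C^*$-algebras \cite{Goodearl}.

\begin{lemma}\label{lem:step}
Let $1\le p<q$, let $V\subseteq R=R(p,q)$ be a finite-dimensional subspace, and let $B$ be a nonzero finitely generated unital algebra. There are integers $0\le j<k$ and a surjective homomorphism
\[
 \psi:R\longrightarrow\M_k\bigl(B\otimes R(kp-j,kq-j)\bigr)
\]
such that $\psi(a)$ is full for every nonzero $a\in V$.
\end{lemma}
\begin{proof}
Let $F_\ell$ be the span of the words of length at most $\ell$ in $y,z$ and the entries of $X,X'$. Choose $\ell$ with $V\subseteq F_\ell$. The $K[y]$-module $K[y]F_{\ell+1}$ is finitely generated and torsion-free, so it has a basis $\nu_1,\dots,\nu_s$. Choose $h$ such that $F_{\ell+1}$ lies in the span of the $y^i\nu_t$ with $i<h$. Let $N\supseteq F_{\ell+1}$ be the subspace of $R$ with ordered basis
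\begin{equation}\label{eq:basis}
 \nu_1,y\nu_1,\dots,y^h\nu_1,\ \dots,\ \nu_s,y\nu_s,\dots,y^h\nu_s.
\end{equation}
Left multiplication by $X$ is a bijection $R^q\to R^p$ on columns. Put
\[
 \Gamma=F_\ell^{\oplus q}+X'F_\ell^{\oplus p}\subseteq N^{\oplus q},\qquad\text{so that}\qquad
 X\Gamma=XF_\ell^{\oplus q}+F_\ell^{\oplus p}\subseteq N^{\oplus p}.
\]
Let $\gamma_1,\dots,\gamma_j$ be a $K$-basis of $\Gamma$, and let $b_1,\dots,b_r$ generate $B$. Choose $k>\max(j,\dim N+2,r+2)$. Let $\varepsilon_1,\dots,\varepsilon_k$ be the standard basis of $K^k$, and identify \eqref{eq:basis} with $\varepsilon_2,\dots,\varepsilon_{\dim N+1}$. Then $N\subseteq K^k$, and vectors in $N$ vanish in the coordinates $1$, $k-1$ and $k$. Moreover $\Gamma\subseteq K^{kq}$ and $X\Gamma\subseteq K^{kp}$.

Write $\tilde X,\tilde X',\tilde y,\tilde z$ for the generators of $R(kp-j,kq-j)$. Choose $Q\in\mathrm{GL}_{kq}(K)$ sending $\gamma_i$ to the $i$-th standard vector, and $P\in\mathrm{GL}_{kp}(K)$ sending the $i$-th standard vector to $X\gamma_i$, for all $i\le j$. Extend the linear map $F_\ell\to N$, $\nu\mapsto z\nu$, to an endomorphism of $N$, and pad its matrix with zeros to obtain $Z_0\in\M_k(K)$. Put $b_{r+1}=\tilde y$ and $b_{r+2}=\tilde z$. Define $\psi$ by
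\begin{align*}
 \psi(X)&=P\diag(I_j,\tilde X)\,Q,&\psi(X')&=Q^{-1}\diag(I_j,\tilde X')\,P^{-1},\\
 \psi(y)&=\sum_{i<k}E_{i+1,i},&\psi(z)&=Z_0+E_{1k}+\sum_{i=1}^{r+2}b_iE_{i+1,k-1}.
\end{align*}
The first two matrices are cut into $k\times k$ blocks. They are mutually inverse, so $\psi$ is well defined.

We have $\psi(zy^{k-1})=E_{11}$, $E_{11}\psi(z)=E_{1k}$ and $\psi(y)^{i-1}E_{1k}\psi(y)^{k-i'}=E_{ii'}$. So the image contains $\M_k(K)$. Its entries include all $b_i$ and, since $P$ and $Q$ are scalar, all entries of $\tilde X$ and $\tilde X'$. Hence $\psi$ is surjective.

By construction, $\psi(X)$ agrees with $X$ on $\Gamma\supseteq F_\ell^{\oplus q}$, and $\psi(X')$ agrees with $X'$ on $X\Gamma\supseteq F_\ell^{\oplus p}$. Thus $\psi(x)\nu=x\nu$ for every $\nu\in F_\ell$ and every entry $x$ of $X$ or $X'$. The same holds for $x=y$ and $x=z$. Let $\xi\in K^k$ be the vector corresponding to $1\in N$. Induction on the length of words shows that, for $a\in F_\ell$, the column $\psi(a)\xi$ is the scalar vector corresponding to $a\in N$. If $a\ne0$, some scalar row $\eta$ therefore satisfies $\eta\psi(a)\xi=1$. So $\psi(a)$ is full.
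\end{proof}

\begin{theorem}\label{thm:type}
Let $2\le m<n$. For every nonzero finitely generated unital algebra $B$ there is a central simple algebra $A$ of module type $(m,n)$ such that $L(m,n)$ maps onto $B\otimes A$. In particular, $L(m,n)$ has a simple quotient of module type $(m,n)$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:half}, and then Lemma~\ref{lem:step} entrywise with $V=0$. This gives a surjection $L(m,n)\to B\otimes A_0$, where $A_0=\M_{k_0}(R(p_0,q_0))$ has module type $(m,n)$ by (F5). It suffices to find a central simple quotient of $A_0$ of that type.

Write $A_0$ as an increasing union of finite-dimensional subspaces $W_0,W_1,\dots$. We construct surjections $A_0\to A_1\to\cdots$ with $A_t=\M_{k_t}(R(p_t,q_t))$. Given $A_t$, let $V$ be the span of the entries of the matrices in the image of $W_t$. Apply Lemma~\ref{lem:step} entrywise, with this $V$ and with $K$ in place of $B$, to obtain $A_t\to A_{t+1}$. By (F5), the target of $\psi$ has the same module type as its source. So every $A_t$ has module type $(m,n)$. Let $A$ be the direct limit. It is a nonzero quotient of $A_0$.

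Suppose $a\in W_t$ has nonzero image in $A$. Its image in $A_t$ has a nonzero entry, so its image in $A_{t+1}$ is full. Hence $A$ is simple.

A central element of $A$ lifts to an element of some $A_t$ that commutes with the images of the finitely many generators of $A_0$. The centre of $A_t$ is $K$, so the centre of $A$ is $K$.

An isomorphism $A^a\cong A^b$ is given by finitely many elements and equations, so it exists over some $A_t$. Conversely, an isomorphism $A_0^a\cong A_0^b$ passes to $A$. Thus $A$ has module type $(m,n)$.
\end{proof}

If $B$ has $K$ as a quotient, then $B\otimes A$ maps onto $A$. In that case $B\otimes A$ is a quotient of $L(m,n)$ with module type $(m,n)$ and ideal lattice $\Id(B)$.

\section{Cardinalities of sets of ideals}
\begin{corollary}
Let $(E,w)$ be a countable row-finite weighted graph. If Condition (LPA) fails, then $L_K(E,w)$ has exactly $|K|^{\aleph_0}$ ideals that are graded for the standard grading. If Condition (U) holds, then $L_K(E,w)$ has exactly $|K|^{\aleph_0}$ maximal ideals.
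\end{corollary}
\begin{proof}
In both cases (LPA) fails, in the second by (U4) and (F3). So there are $|K|^{\aleph_0}$ ideals in total by \cite[Corollary~7]{Note}. By Theorems~\ref{thm:main} and~\ref{thm:top}, it remains to find a finitely generated unital algebra with at least $|K|^{\aleph_0}$ maximal ideals.

Hall \cite{Hall} constructed a finitely generated group $\Delta$ whose centre $Z$ is free abelian on countably many generators $c_1,c_2,\dots$. Let $(f_i)$ be a sequence of monic irreducible polynomials over $K$ with nonzero constant terms. The elements $f_i(c_i)$ generate a proper ideal of $K[Z]$. Since $K[\Delta]$ is free over its central subalgebra $K[Z]$, they also generate a proper ideal of $K[\Delta]$. Choose a maximal ideal containing it. Different sequences give comaximal ideals, and hence different maximal ideals. The number of sequences is $\max(|K|,\aleph_0)^{\aleph_0}=|K|^{\aleph_0}$.
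\end{proof}

\end{document}
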